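\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp bounds for Wigner distributions: a short proof]{A short proof of the sharp bounds for Wigner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Nicola found all the exponents for which the cross-Wigner distribution maps a product of modulation spaces $M^{p_1,q_1}\times M^{p_2,q_2}$ boundedly into $M^{p,q}$, and they obtained weighted estimates in the same range. We give a short proof of their theorem, in which both implications come from one elementary inequality between two positive numbers. Integrating this inequality gives the estimates, weights and endpoints included. Testing the estimates on a pair of Gaussians gives the inequality back.
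\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wigner \cite{Wigner} in quantum mechanics and of Ville \cite{Ville} in signal analysis, a standard way to describe functions in phase space has been the \emph{cross-Wigner distribution}
\begin{equation}\label{defW}
W(f_1,f_2)(x,\xi)=\int_{\rd} f_1\Big(x+\frac t2\Big)\overline{f_2\Big(x-\frac t2\Big)}\,e^{-2\pi i t\xi}\,dt .
\end{equation}
It is natural to ask how much of the time-frequency concentration of $f_1$ and $f_2$ is inherited by $W(f_1,f_2)$. The question is usually posed in Feichtinger's modulation spaces $M^{p,q}_m$ \cite{Fei}, whose norms are weighted mixed Lebesgue norms of the short-time Fourier transform (STFT)
\[
V_gf(x,\xi)=\int_{\rd}f(t)\overline{g(t-x)}\,e^{-2\pi i t\xi}\,dt
\]
(see Section 2). The weights considered here are $v_s(z)=(1+|z|^2)^{s/2}$ and $(1\otimes v_s)(z,\zeta)=v_s(\zeta)$, where $z,\zeta\in\rdd$ and $s\in\bR$.

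Toft \cite[Theorem 4.1]{Toft1}, \cite[Theorem 4.2]{Toft2} obtained the estimate \eqref{est} below when $p\le p_i,q_i\le q$ and both relations in \eqref{C2} are equalities. The exact range was found by Cordero and Nicola \cite[Theorem 1.1]{CN}. The dual problem for pseudodifferential operators, without weights, had been settled by Cordero, Tabacco and Wahlberg \cite{CTW}.

\begin{theorem}[Cordero--Nicola]\label{T1}
Let $p_1,q_1,p_2,q_2,p,q\in[1,\infty]$. Suppose that
\begin{equation}\label{C1}
p_1,\,p_2,\,q_1,\,q_2\le q
\end{equation}
and
\begin{equation}\label{C2}
\frac1{p_1}+\frac1{p_2}\ge\frac1p+\frac1q,\qquad
\frac1{q_1}+\frac1{q_2}\ge\frac1p+\frac1q .
\end{equation}
Then, for all $s\in\bR$, $f_1\in M^{p_1,q_1}_{v_{|s|}}(\rd)$ and $f_2\in M^{p_2,q_2}_{v_s}(\rd)$, the distribution $W(f_1,f_2)$ belongs to $M^{p,q}_{1\otimes v_s}(\rdd)$ and
\begin{equation}\label{est}
\|W(f_1,f_2)\|_{M^{p,q}_{1\otimes v_s}}\lesssim
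\|f_1\|_{M^{p_1,q_1}_{v_{|s|}}}\|f_2\|_{M^{p_2,q_2}_{v_s}} .
\end{equation}
Conversely, if \eqref{est} holds with $s=0$ for all $f_1,f_2\in\cS(\rd)$, then the exponents satisfy \eqref{C1} and \eqref{C2}.
\end{theorem}

We know of two earlier approaches to this statement. In \cite{CN} the $p$-th power of the left-hand side of \eqref{est} is expressed through a convolution. Young's inequality for mixed norms \cite{BP} then covers Toft's range, and the other exponents are reached case by case. The converse requires computing the cross-Wigner distribution of two different Gaussians, the STFT of the resulting chirped Gaussian on $\rdd$, and the mixed norm of that STFT on $\bR^{4d}$. Cordero \cite{Cor} carried this argument over to exponents in $(0,\infty]$. The second approach is due to Guo, Chen, Fan and Zhao \cite{GCFZ}, and it treats much more general weights. They use Gabor expansions to pass to convolution inequalities in mixed-norm sequence spaces, separate the variables, and then apply the sharp conditions for discrete convolutions and embeddings.

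The purpose of this note is to give a simpler proof. We observe that \eqref{C1} and \eqref{C2} say exactly that
\begin{equation}\label{key}
a^{\frac1{r_1}}\,b^{\frac1{r_2}}\lesssim K(a,b):=(ab)^{\frac1q}(a+b)^{\frac1p-\frac1q}
\end{equation}
for bounded $a,b>0$, both for $(r_1,r_2)=(p_1,p_2)$ and for $(r_1,r_2)=(q_1,q_2)$. One can pass directly between \eqref{key} and \eqref{est}. In one direction, we substitute for $a$ and $b$ bounded densities built from the STFTs of $f_1$ and $f_2$, and we integrate. This takes one application of H\"older's inequality and one of Tonelli's theorem, and the same computation covers strict inequalities in \eqref{C2} and infinite exponents. In the other direction, $a$ and $b$ are the parameters of two Gaussians, and $K(a,b)$ appears on completing a square. Thus the mixed-norm Young inequality with its case analysis, the chirped Gaussians and the Gabor expansions all drop out. From the theory of modulation spaces we quote only the independence of the window and the inclusion relations, which the earlier proofs also use.

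Several ingredients are borrowed. As in \cite{CN,GCFZ}, we start from the classical formula for the STFT of a Wigner distribution \cite[Lemma 14.5.1]{Gro}, whose proof we include. The reduction to $p\le q$ and the choice of dilated Gaussians as test functions come from \cite{CN}. Splitting off a factor with exponent $1/q$, to be integrated by Tonelli's theorem, is the device behind the usual proof of Young's inequality, see e.g.\ \cite[Theorem 1.2.12]{Gra}. Our contribution is the reduction of both implications to \eqref{key}.

Section 2 fixes the definitions and contains three short lemmas. Theorem \ref{T1} is deduced from them in Section 3.

\medskip
\textbf{Notation.} The scalar product in $\bR^n$ is written $xy$, and $x^2=xx$. The pairing $\la\cdot,\cdot\ra$ between tempered distributions $\cS'$ and Schwartz functions $\cS$ is conjugate-linear in the second entry. We put $T_xf(t)=f(t-x)$ and $\pi(x,\xi)f(t)=e^{2\pi i t\xi}f(t-x)$, so that $V_gf(z)=\la f,\pi(z)g\ra$. For $\lambda>0$ and $t\in\rd$ we set $\f_\lambda(t)=e^{-\pi\lambda t^2}$, and $\f=\f_1$. The $L^r$ norm is $\|\cdot\|_r$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and variables involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. Throughout, $1/\infty=0$ and $t^0=1$ for every $t\ge0$.

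\section{Preliminaries}

\subsection{Modulation spaces}
Let $g\in\cS(\bR^n)\setminus\{0\}$, and let $m$ be one of the weights above: $m=v_s$ with $n=d$, or $m=1\otimes v_s$ with $n=2d$. The space $M^{p,q}_m(\bR^n)$ is the set of $f\in\cS'(\bR^n)$ for which
\[
\|f\|_{M^{p,q}_m}=\|m\,V_gf\|_{L^{p,q}}<\infty,\qquad\text{where}\quad
\|F\|_{L^{p,q}}=\big\|\,\|F(\cdot,\xi)\|_p\,\big\|_{L^q_\xi}.
\]
The weight is omitted when $s=0$. We use two textbook facts. A change of $g$ produces an equivalent norm \cite[Proposition 11.3.2]{Gro}, and by \cite[Theorem 12.2.2]{Gro}
\begin{equation}\label{incl}
\|f\|_{M^{\tilde p,\tilde q}_m}\lesssim\|f\|_{M^{p,q}_m}
\qquad\text{if } p\le\tilde p,\ q\le\tilde q .
\end{equation}
From now on the window is $\f$ on $\rd$ and $\Phi=W(\f,\f)$ on $\rdd$.

\subsection{Time-frequency tools}
Formula \eqref{defW} reads $W(f_1,f_2)=U(f_1\otimes\overline{f_2})$, where $U$ is a measure-preserving linear change of variables followed by a partial Fourier transform. The operator $U$ is unitary on $L^2(\rdd)$ and is an automorphism of $\cS(\rdd)$ and of $\cS'(\rdd)$. This defines $W$ on tempered distributions and gives Moyal's identity
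\begin{equation}\label{moyal}
\la W(f_1,f_2),W(g_1,g_2)\ra=\la f_1,g_1\ra\overline{\la f_2,g_2\ra},
\qquad f_i\in\cS'(\rd),\ g_i\in\cS(\rd).
\end{equation}

\begin{lemma}\label{Lnorm}
For $f_1,f_2\in\cS'(\rd)$ we have, with values in $[0,\infty]$,
\[
\|W(f_1,f_2)\|_{M^{p,q}_{1\otimes v_s}}
=\big\|\,v_s(w)\,\|V_\f f_1\cdot T_wV_\f f_2\|_p\,\big\|_{L^q_w(\rdd)} .
\]
\end{lemma}

\begin{proof}
Let $z=(x,\xi)$, $w=(y,\eta)$ and $Jw=(\eta,-y)$. The substitution $t\mapsto t+y$ gives
\begin{align*}
&W(\pi(z)\f,\pi(z-w)\f)(u,\omega)\\
&\qquad=e^{2\pi i\eta u}\int_{\rd}\f(u-x+\tfrac t2)\,\f(u-x+y-\tfrac t2)\,
e^{-2\pi i t(\omega-\xi+\eta/2)}\,dt\\
&\qquad=e^{2\pi i y(\xi-\eta/2)}\,e^{2\pi i(\eta u-y\omega)}\,
\Phi(u-x+\tfrac y2,\,\omega-\xi+\tfrac\eta2).
\end{align*}
Up to a constant of modulus one, this function is $\pi(z-\frac w2,Jw)\Phi$. Hence, by \eqref{moyal},
\[
|V_\Phi(W(f_1,f_2))(z-\tfrac w2,Jw)|=|V_\f f_1(z)|\,|V_\f f_2(z-w)| .
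\]
Take the $L^p$ norm in $z$ and the weighted $L^q$ norm in $w$, and use that $J$ is orthogonal.
\end{proof}

The next lemma shows where the function $K$ of \eqref{key} comes from.

\begin{lemma}\label{Lgauss}
There are functions $h_a\in\cS(\rd)$, $0<a<1$, such that for all $p,q\in[1,\infty]$, uniformly in $a,b\in(0,1)$,
\begin{align*}
\|h_a\|_{M^{p,q}}&\asymp\big[a^{\frac1p}(1-a)^{\frac1q}\big]^{-d/2},\\
\|W(h_a,h_b)\|_{M^{p,q}}&\asymp\big[K(a,b)\,K(1-a,1-b)\big]^{-d/2}.
\end{align*}
\end{lemma}

\begin{proof}
Completing the square, we have
\begin{equation}\label{square}
\f_a(t)\,\f_b(t-x)=\f_{a+b}\big(t-\tfrac{b}{a+b}x\big)\,\f_{\frac{ab}{a+b}}(x),\qquad a,b>0.
\end{equation}
Use this with the parameters $\lambda$ and $1$, and take the Fourier transform in $t$:
\[
|V_\f\f_\lambda(x,\xi)|=(1+\lambda)^{-d/2}\,\f_{\frac{\lambda}{1+\lambda}}(x)\,\f_{\frac1{1+\lambda}}(\xi).
\]
So $h_a=(1+\lambda)^{d/2}\f_\lambda$, with $\lambda=a/(1-a)$, satisfies $|V_\f h_a|=\f_a\otimes\f_{1-a}$. Since $\|\f_a\|_r=a^{-d/(2r)}\|\f\|_r$, the first formula follows.

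Lebesgue norms are multiplicative on tensor products. By Lemma \ref{Lnorm}, $\|W(h_a,h_b)\|_{M^{p,q}}$ is therefore the product of $\big\|\,\|\f_a\,T_y\f_b\|_p\big\|_{L^q_y}$ and the same quantity with parameters $1-a$, $1-b$. Finally, by \eqref{square},
\[
\big\|\,\|\f_a\,T_y\f_b\|_p\big\|_{L^q_y}
=\|\f_{a+b}\|_p\,\big\|\f_{\frac{ab}{a+b}}\big\|_q\asymp K(a,b)^{-d/2}.\qedhere
\]
\end{proof}

\subsection{An elementary inequality}

\begin{lemma}\label{Lkey}
Fix $R>0$ and $r_1,r_2,p,q\in[1,\infty]$. Inequality \eqref{key} holds for $0<a,b\le R$ if and only if
\[
r_1,r_2\le q\qquad\text{and}\qquad\frac1{r_1}+\frac1{r_2}\ge\frac1p+\frac1q .
\]
\end{lemma}

\begin{proof}
Put $\alpha=\frac1{r_1}-\frac1q$, $\beta=\frac1{r_2}-\frac1q$ and $\delta=\frac1p-\frac1q$. Then \eqref{key} reads $a^\alpha b^\beta\lesssim(a+b)^\delta$, and the conditions read $\alpha\ge0$, $\beta\ge0$, $\alpha+\beta\ge\delta$. If they hold, then $a^\alpha b^\beta\le(a+b)^{\alpha+\beta}\le(2R)^{\alpha+\beta-\delta}(a+b)^\delta$. Conversely, the three conditions follow by letting $a\to0$ with $b=R$, then $b\to0$ with $a=R$, and then $a=b\to0$.
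\end{proof}

If $p\le q$, no exponent in \eqref{key} is negative, so the inequality extends by continuity to $0\le a,b\le R$.

\section{Main Result}

The two implications of Theorem \ref{T1} are the two theorems of this section.

\begin{theorem}[\bf Sufficient Conditions]\label{Tsuff}
If \eqref{C1} and \eqref{C2} hold, then so does \eqref{est}, for all $s\in\bR$, $f_1\in M^{p_1,q_1}_{v_{|s|}}(\rd)$ and $f_2\in M^{p_2,q_2}_{v_s}(\rd)$.
\end{theorem}

\begin{proof}
We may assume $p\le q$. Indeed, for $p=q$ condition \eqref{C2} follows from \eqref{C1}, and by \eqref{incl} the estimate for $p=q$ implies the estimate for $p>q$.

Put $F_1=v_{|s|}|V_\f f_1|$ and $F_2=v_s|V_\f f_2|$. Lemma \ref{Lnorm} and Peetre's inequality $v_s(w)\lesssim v_{|s|}(z)v_s(z-w)$ give
\begin{equation}\label{start}
\|W(f_1,f_2)\|_{M^{p,q}_{1\otimes v_s}}\lesssim\big\|\,\|F_1\,T_wF_2\|_p\big\|_{L^q_w}.
\end{equation}
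For $i=1,2$ let
\[
A_i(\xi)=\|F_i(\cdot,\xi)\|_{p_i}+\|F_i(\cdot,\xi)\|_\infty,\qquad
N_i=\|A_i\|_{q_i}+\|A_i\|_\infty .
\]
By the triangle inequality and \eqref{incl}, $N_i\lesssim\|F_i\|_{L^{p_i,q_i}}$, which is the norm of $f_i$ in \eqref{est}. By homogeneity, it suffices to bound \eqref{start} by a constant when $N_1=N_2=1$.

Define $\rho_i(x,\xi)=(F_i(x,\xi)/A_i(\xi))^{p_i}$ and $\mu_i(\xi)=A_i(\xi)^{q_i}$, where $0/0=0$ and a power with infinite exponent is read as $0$. Since $F_i\le A_i\le1$, we have, almost everywhere, $0\le\rho_i,\mu_i\le1$ and
\begin{equation}\label{dens}
F_i\le\rho_i^{1/p_i}\mu_i^{1/q_i},\qquad
\int_{\rd}\rho_i(x,\xi)\,dx\le1,\qquad \int_{\rd}\mu_i(\xi)\,d\xi\le1 .
\end{equation}
Fix $w=(y,\eta)$. By Lemma \ref{Lkey} with $R=1$, we may apply \eqref{key} pointwise with the exponents $(p_1,p_2)$ and with $(q_1,q_2)$. This yields
\[
F_1\,T_wF_2\lesssim K(\rho_1,T_w\rho_2)\,K(\mu_1,T_\eta\mu_2)
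=P_w^{\frac1q}\,S_w^{\frac1p-\frac1q},
\]
where
\[
P_w=\rho_1\mu_1\,T_w(\rho_2\mu_2),\qquad S_w=(\rho_1+T_w\rho_2)(\mu_1+T_\eta\mu_2).
\]
Integrating first in $x$ and then in $\xi$, we get $\|S_w\|_1\le4$ from \eqref{dens}. So H\"older's inequality on $\rdd$ gives
\[
\|F_1\,T_wF_2\|_p\lesssim\|P_w\|_1^{\frac1q}\,\|S_w\|_1^{\frac1p-\frac1q}\lesssim\|P_w\|_1^{\frac1q}.
\]
By Tonelli's theorem and \eqref{dens}, the $L^q_w$ norm of the last expression equals $\big(\|\rho_1\mu_1\|_1\|\rho_2\mu_2\|_1\big)^{1/q}\le1$.
\end{proof}

\begin{theorem}[\bf Necessary Conditions]\label{Tnec}
If \eqref{est} holds with $s=0$ for all $f_1,f_2\in\cS(\rd)$, then \eqref{C1} and \eqref{C2} hold.
\end{theorem}

\begin{proof}
Take $f_1=h_a$ and $f_2=h_b$ from Lemma \ref{Lgauss}, and raise \eqref{est} to the power $-2/d$. The result is
\[
a^{\frac1{p_1}}b^{\frac1{p_2}}\,(1-a)^{\frac1{q_1}}(1-b)^{\frac1{q_2}}
\lesssim K(a,b)\,K(1-a,1-b),\qquad 0<a,b<1 .
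\]
For $a,b\le\frac12$ the factors involving $1-a$ and $1-b$ are $\asymp1$, and what remains is \eqref{key} for $(p_1,p_2)$. In the same way, the range $a,b\ge\frac12$ gives \eqref{key} for $(q_1,q_2)$, in the variables $1-a$ and $1-b$. Lemma \ref{Lkey} with $R=\frac12$ now yields \eqref{C1} and \eqref{C2}.
\end{proof}

\begin{remark}
The same proof gives Cordero's extension \cite{Cor} of Theorem \ref{T1} to exponents in $(0,\infty]$. The two facts quoted in Section 2.1 hold in that range by \cite{GS}. The three lemmas and H\"older's inequality are valid for all positive exponents, and the triangle inequality used to bound $N_i$ holds up to a constant.
\end{remark}

\end{document}
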